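\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}

\title{Spanning Subgraphs of Stretch $1+\eps$ and Logarithmic Treewidth\\ via Rooted Low-Diameter Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A low-stretch spanning tree of a weighted graph $G$ is a random tree $T\subseteq G$ whose expected distances are close to those of $G$. The best possible stretch is $\Theta(\log n)$, even for planar graphs. For planar and minor-free graphs, Le recently showed that the stretch drops to $1+\eps$ if the tree is replaced by a graph of treewidth $O(\eps^{-1}\log n)$. That graph, however, is not required to be a subgraph of $G$.

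In this paper, we show that deleting edges is enough. Every weighted $K_h$-minor-free graph has a random \emph{spanning subgraph} of treewidth $h^{O(1)}\eps^{-1}\log n$ and expected stretch $1+\eps$. The dependence on $n$ and $\eps$ is optimal, even among hosts that are not subgraphs.

We also prove the analogous statement for capacities. The constructions run in expected polynomial time and do not use the graph minor structure theorem.
\end{abstract}

\section{Introduction}

Many graph algorithms begin by discarding edges until the remaining graph is easy to work with, while its distances are still roughly correct. The standard tools for this are the low-stretch spanning tree (LSST) of Alon, Karp, Peleg and West \cite{AKPW95} and its relaxation, the tree embedding \cite{Bar96,FRT04}. The following definition covers trees as well as richer hosts.

\begin{definition}[Low-Stretch Spanning Subgraph]
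Let $G=(V,E,w)$ be a connected undirected graph with positive edge weights. A random spanning subgraph $H\subseteq G$, with the weights of $G$, has \emph{expected stretch} $\gamma$ if
\[
\E[\dist_H(u,v)]\le \gamma\dist_G(u,v)\qquad\text{for all }u,v\in V.
\]
A \emph{stochastic embedding} has the same guarantee, but its host $H$ may be any weighted graph with $V(H)\supseteq V$ and $\dist_H\ge\dist_G$ on $V$.
\end{definition}

The subgraph requirement matters whenever the host has to be realized inside the network itself, and it has historically been the hard part. Tree embeddings with the optimal stretch $O(\log n)$ have been known for over twenty years \cite{FRT04}. For spanning trees, a long line of work \cite{AKPW95,EEST08,AN19} reached this bound only recently, with a theorem of Hajiaghayi \cite{Haj26}. In another direction, Dorkofikis, Haeupler, Probst Gutenberg, Roeyskoe, Sulser and Z\"ocklein \cite{DHP26} obtained stretch $O(\log^5 n)$ very simply, by running Dijkstra's algorithm on weights perturbed along a hierarchy of low-diameter decompositions (LDDs).

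\paragraph{The Logarithmic Barrier.} No tree construction can do better than $\Omega(\log n)$, and the obstruction is as ordinary as the planar grid \cite{AKPW95}. To lose less on such inputs, one has to keep some cycles. The natural way to limit them is to bound the treewidth, which preserves the small separators and the dynamic programs that make trees useful. Carroll and Goel \cite{CG04} showed that constant stretch on the grid requires treewidth $\Omega(\log n)$.

\paragraph{Beyond Trees.} Cohen-Addad, Le, Pilipczuk and Pilipczuk \cite{CLPP23} gave stochastic embeddings of minor-free graphs with stretch $1+\eps$ and treewidth $O(\eps^{-1}\log^{13}n)$, for polynomially bounded weights. Chang et al.\ \cite{CCC25} reduced the treewidth to $O(\eps^{-1}\log^3 n)$ for planar and apex-minor-free graphs, and stated $O(\eps^{-1}\log n)$ for planar graphs as a conjecture. Le \cite{Le26} proved this bound for every fixed excluded minor.

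None of these theorems requires the host to be a subgraph. The constructions of \cite{CLPP23,CCC25}, for example, join many vertices directly to a few portals by new edges. Low-treewidth embeddings are thus where tree embeddings were after \cite{FRT04}, and the counterpart of the spanning tree problem is the following.
\begin{center}
\emph{Can every minor-free graph be reduced to logarithmic treewidth by deleting edges,\\ while increasing each distance by only a factor $1+\eps$ in expectation?}
\end{center}

\subsection{Our Contribution}

We show that it can, with no asymptotic loss compared to arbitrary hosts.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $G$ be a connected $K_h$-minor-free graph on $n\ge2$ vertices with arbitrary positive edge weights, and let $\eps\in(0,1]$. There is a distribution over spanning subgraphs $H\subseteq G$ of treewidth $O(h^6\log h\cdot\eps^{-1}\log n)$ such that
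\[
\E[\dist_H(u,v)]\le(1+\eps)\dist_G(u,v)\qquad\text{for all }u,v\in V.
\]
The distribution, with a tree decomposition of each subgraph in its support, can be computed in expected time polynomial in $n$ and $1/\eps$.
\end{restatable}

We are not aware of an earlier polylogarithmic treewidth bound for spanning subgraphs, even for planar graphs and constant stretch. Because $H$ is a subgraph, it inherits planarity, excluded minors and degree bounds from $G$.

Theorem~\ref{thm:main} implies the embedding theorem of \cite{Le26}, which we do not use. It also gives a polynomial dependence on $h$. The results of \cite{CLPP23,Le26} for minor-free graphs go through decompositions of Robertson--Seymour type, whereas the only theorem about minor-free graphs that we quote is the bound on their number of edges.

By the duality between distances and capacities \cite{Rac08,AF09}, the same construction also approximates flows.

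\begin{restatable}{theorem}{capthm}\label{thm:cap}
Let $G$ be a connected $K_h$-minor-free graph on $n\ge2$ vertices with positive edge capacities $c$, and let $\eps\in(0,1]$. In expected polynomial time one can compute a distribution over spanning subgraphs $H$ of treewidth $O(h^6\log h\cdot\eps^{-1}\log n)$, with capacities $c_H$ supported on $E(H)$, such that every multicommodity demand routable in $(G,c)$ is routable in every $(H,c_H)$, and $\E[c_H(e)]\le(1+\eps)c(e)$ for every edge $e$.
\end{restatable}

Finally, a version of the grid argument of \cite{AKPW95,CG04} shows that the product $\eps^{-1}\log n$ in Theorem~\ref{thm:main} cannot be improved.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
Let $\eps\in[n^{-1/3},1]$. Every stochastic embedding of the unit-weight $\sqrt n\times\sqrt n$ grid with expected stretch $1+\eps$ uses a host of treewidth $\Omega(\eps^{-1}\log n)$.
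\end{restatable}

We leave open the optimal stretch for treewidth between a constant and $\log n$, and whether the subgraph can be sampled in near-linear time.

\subsection{Technical Overview}

In this overview, $h$ is a constant. By the minimax theorem, we may assume that every edge $e$ carries a \emph{demand} $c(e)\ge0$, and look for one subgraph that is good on average. Call $\vol(G)=\sum_e c(e)w(e)$ the \emph{volume}. When an edge is deleted, its demand is rerouted and the volume grows.

The main task is to find a single separator. Given $p$, we want to delete edges so that $O(p)$ vertices form a balanced separator, while the volume grows by only $O(\vol(G)/p)$. A recursion of depth $O(\log n)$ with $p=\Theta(\eps^{-1}\log n)$ then finishes the proof.

\paragraph{A First Attempt: Protecting an LSST.} Fix an LSST $T$ and never delete its edges. Deleting another edge $uv$ then costs at most $c(uv)\dist_T(u,v)$. Remove $O(p^2)$ vertices from $T$ so that each remaining subtree accounts for at most a $1/p^2$ fraction of these costs, contract the subtrees, and apply a separator theorem. This yields $O(p)$ separator vertices, which we call \emph{portals}, and a set of edges to delete that carries an $O(1/p)$ fraction of the total cost.

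The total cost, however, is $\Theta(\log n)\vol(G)$, so the resulting treewidth is $O(\eps^{-1}\log^2n)$. Each level of the recursion pays for all distance scales of $T$. To be optimal, it must pay for essentially one.

\paragraph{Walking to a Portal.} The demand of a deleted edge does not have to follow a protected tree. It is enough that both endpoints still have a short path to \emph{some} portal. We can then restore one edge between each adjacent pair of Voronoi cells of the portals, as in the preconditioners of Spielman and Teng \cite{ST14}. Since $G$ is minor-free, this restores only $O(p)$ edges, and their endpoints join the separator.

We therefore protect a \emph{backbone} $J$, consisting of a spanning tree and $O(p^2)$ more edges, whose own stretch may be very poor. We delete only edges whose endpoints are separated in $J$ by the portals. Each edge $e$ receives a budget $\lambda(e)$, and there are two objectives:
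\begin{enumerate}
\item The deleted edges have total cost $\sum c(e)\lambda(e)=O(\vol(G)/p)$.
\item After the deletions, both endpoints of a deleted edge $e$ are within $O(\lambda(e))$ of a portal.
\end{enumerate}

\paragraph{Rooted LDDs.} The backbone is assembled from clusterings in which the cluster of $v$ has diameter at most a small multiple of $\dist(v,Z)$, for a root set $Z$. Every cluster is attached towards $Z$ by a single edge, and distances to $Z$ grow by at most a constant factor. Dorkofikis et al.\ \cite{DHP26} use perturbations to make the shortest paths to two adjacent vertices likely to share a boundary edge of their cluster, at a polylogarithmic loss. We cannot afford that loss. Instead, we carve clusters along a shortest-path forest, so that the single edge and the distance bound are guaranteed for every outcome. The edges between clusters have total cost $O(\vol(G))$.

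\paragraph{Objective 1.} We organize the hierarchy by volume rather than by distance. At the top level, $O(p^2)$ well-chosen roots force every cluster to have volume at most $\vol(G)/p^2$. Inside a cluster, one well-chosen root forces every subcluster to have at most half of its volume. The edges between top-level clusters cost $O(\vol(G))$, and the separator deletes an $O(1/p)$ fraction of this. An edge inside a cluster is deleted only if that cluster contains a portal. The volumes of the clusters containing a given portal decrease geometrically, so each portal is responsible for cost $O(\vol(G)/p^2)$.

\paragraph{Objective 2.} Distances in $J$ can grow by a constant factor on every level. Preventing such growth is the main difficulty in LSST constructions, and is the purpose of the diameter preserving hierarchies of \cite{DHP26}. Here it does no harm, because a cluster without portals keeps all of its edges. To reach a portal inside a cluster, walk through intact subclusters until entering one that contains a portal, and continue inside that subcluster. The walk descends into only one subcluster per level, so its length is bounded by a geometric series.

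\section{Preliminaries}

\paragraph{Basic Notation.} Unless stated otherwise, $G=(V,E,w)$ is a simple, connected, $K_h$-minor-free graph with $n\ge2$ vertices, $m$ edges and positive weights. In particular $h\ge3$. We write $G[U]$ for the subgraph induced by $U$. A \emph{clustering} $\cC$ is a partition of a vertex set into connected \emph{clusters}, and $\delta(\cC)$ is the set of edges between different clusters. Given demands $c:E\to\mathbb R_{\ge0}$, we let
\[
\vol(U)\coloneqq\sum_{e\in E(G[U])}c(e)w(e),\qquad \vol(G)\coloneqq\vol(V).
\]
In running times, arithmetic on reals and sampling a real number take unit time.

\paragraph{Treewidth and Minors.} A \emph{tree decomposition} of $H$ is a tree of vertex sets, called bags, such that every edge lies in a bag and the bags containing any vertex form a nonempty subtree. The \emph{treewidth} is the least possible maximum bag size, minus one. It is standard that for every $Q\subseteq V(H)$, some bag $S$ leaves at most $|Q|/2$ vertices of $Q$ in each component of $H-S$.

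\begin{theorem}[\cite{Kos84,Tho84}]\label{thm:density}
There is a positive integer $\kappa=O(h\sqrt{\log h})$ such that every simple $K_h$-minor-free graph on $t$ vertices has at most $\kappa t$ edges.
\end{theorem}

We use this bound in the following form, which is the device from \cite{ST14} mentioned above.

\begin{lemma}[Reconnecting]\label{lem:reconnect}
Let $G'$ be a spanning subgraph of $G$, let $Z\subseteq V$, and write $d(v)\coloneqq\dist_{G'}(v,Z)$. Let $F\subseteq E$ be a set of edges at whose endpoints $d$ is finite. There is $F_0\subseteq F$ with $|F_0|\le\kappa|Z|$, and with $F_0=\emptyset$ if $|Z|=1$, such that
\[
\dist_{G'+F_0}(u,v)\le 2\bigl(d(u)+w(uv)+d(v)\bigr)\qquad\text{for all }uv\in F.
\]
\end{lemma}
\begin{proof}
Take a shortest-path forest of $G'$ rooted at $Z$. For each pair of distinct trees joined by an edge of $F$, put into $F_0$ one such edge $u'v'$ minimizing $d(u')+w(u'v')+d(v')$. Contracting the trees and applying Theorem~\ref{thm:density} bounds $|F_0|$. If $u$ and $v$ lie in the same tree, walk through its root. Otherwise, walk from $u$ to its root, across the selected edge to the root of $v$, and on to $v$.
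\end{proof}

\paragraph{Separators and Multiplicative Weights.} The next lemma is a weighted form of the separator theorem of Alon, Seymour and Thomas \cite{AST90}. The one after it is a standard use of multiplicative weights \cite{AHK12}. Both are proved in Appendix~\ref{sec:deferred}.

\begin{restatable}{lemma}{astlemma}\label{lem:ast}
Let the vertices of a connected $K_h$-minor-free graph have prices in $[0,\tau]$ with total at most $W$, where $0<\tau\le W$, and let $\mu$ be a probability measure on the vertices. In polynomial time one can find a vertex set of price at most $h^{3/2}\sqrt{\tau W}$ whose removal leaves only components of measure at most $1/2$.
\end{restatable}

\begin{restatable}{lemma}{mwulemma}\label{lem:mwu}
Let $\eta\in(0,1/3]$. Suppose that for every positive probability vector $p\in\mathbb R^E$, an oracle returns $x\in\mathbb R_{\ge0}^E$ with $\langle p,x\rangle\le1+\eta$. Then $O(\eta^{-3}m\log(2m))$ calls produce answers whose average is at most $1+O(\eta)$ in every coordinate.
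\end{restatable}

\section{Rooted LDDs}\label{sec:rooted}

This section constructs the clusterings from which the backbone is built. Fix a nonempty set $Z\subseteq V$ and write $s(v)\coloneqq\dist_G(v,Z)$.

\begin{definition}[Rooted LDD]\label{def:rooted}
A \emph{$Z$-rooted LDD with slack $\sigma$} is a random clustering $\cC$ of $V$, together with a set of \emph{links} contained in $\delta(\cC)$, that has the following properties. The first three hold for every outcome.
\begin{enumerate}
\item \textbf{Forest.} Each vertex of $Z$ is a singleton cluster. After contracting the clusters, the links form a forest with exactly one vertex of $Z$ in each tree.
\item \textbf{Diameter.} $\diam(G[C])\le s(v)/10$ whenever $v\in C\in\cC$.
\item \textbf{Depth.} The subgraph $G'$ consisting of the links and all edges inside clusters satisfies $\dist_{G'}(v,Z)\le8s(v)$ for every $v$.
\item \textbf{Separation.} $(s(u)+s(v))\cdot\Prob[uv\in\delta(\cC)]\le\sigma\, w(uv)$ for every edge $uv$.
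\end{enumerate}
\end{definition}

Partitions whose scale is the distance to a given set are familiar from Lipschitz extension \cite{LN05} and connected zero-extensions \cite{EGK14}. The depth property plays the role of the hop bound in \cite{CCC25}.

\begin{lemma}\label{lem:rooted}
A $Z$-rooted LDD with slack $O(h)$ can be sampled in polynomial time.
\end{lemma}

\subsection{Decomposing One Layer}

Fix a shortest-path forest of $G$ rooted at $Z$, so that each vertex outside $Z$ has a \emph{parent}. For $t,D>0$, consider the \emph{layer} $\Lambda=\{v: t\le s(v)<t+D\}$. An \emph{exit} is a vertex of $\Lambda$ whose parent is not in $\Lambda$. Following parents from any vertex of $\Lambda$ leads to an exit along a path in $\Lambda$ of weight less than $D$.

\begin{lemma}\label{lem:layer}
There is a random clustering of $\Lambda$ in which every cluster $C$ contains an exit $x_C$ with $\dist_{G[C]}(v,x_C)\le5D$ for all $v\in C$, and every edge $e$ of $G[\Lambda]$ is cut with probability $O(h)\cdot w(e)/D$.
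\end{lemma}

The construction is Algorithm~\ref{alg:cone}. It is the cop decomposition of Abraham, Gavoille, Gupta, Neiman and Talwar \cite{AGG19}, with their balls replaced by the cones of Elkin, Emek, Spielman and Teng \cite{EEST08}. Each cone is then split by random shifts \cite{MPX13}, as in the work of Filtser \cite{Fil19}.

The \emph{reduced length} of a path $P$ from $u$ to $v$ is $w(P)+s(v)-s(u)$. It is additive along paths and lies in $[0,2w(P)]$. A step from a vertex to its parent has reduced length zero. Let $b\coloneqq4h$.

\begin{algorithm}[h]
\caption{\textsc{ConeCarving}($G$, $\Lambda$, $D$)}\label{alg:cone}
$U\gets\Lambda$\;
\While{$U\neq\emptyset$}{
Pick a component $R$ of $G[U]$ and a vertex $o$ of $R$\;
For each earlier cone adjacent to $R$, take a shortest path in $R$ from $o$ to a neighbor of that cone. These paths form the \emph{skeleton}. If there is no such cone, the skeleton is the one-vertex path $o$\;
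On each skeleton path, pick a maximal set of \emph{net vertices} at pairwise distance at least $D$ along the path\;
$X\gets$ the exits reached from the net vertices by following parents\;
$g(v)\gets$ the least reduced length of a path in $R$ from $v$ to $X$, for each $v\in R$\;
Sample $\rho\in[0,1]$ with density $be^{-b\rho}/(1-e^{-b})$\;
Create the \emph{cone} $A\gets\{v\in R: g(v)\le(2+\rho)D\}$ and set $U\gets U\setminus A$\;
Sample independent uniform shifts $\theta_x\in[0,D]$ for $x\in X$\;
Split $A$ into clusters by assigning each $v$ to the $x\in X$ minimizing $\dist_{G[A]}(v,x)+\theta_x$, breaking ties by a fixed order on $X$\;
}
\end{algorithm}

\begin{claim}\label{clm:structure}
Throughout Algorithm~\ref{alg:cone}, the following hold.
\begin{enumerate}
\item If $v\in U$ is not an exit, then its parent is in $U$.
\item Each cone $A$ is connected, contains its skeleton, and has $\dist_{G[A]}(v,X)\le4D$ for all $v\in A$.
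\item Each component of $G[U]$ is adjacent to at most $h-2$ cones.
\end{enumerate}
\end{claim}
\begin{proof}
Assume the first statement holds at the start of an iteration. Then the parent paths from the net vertices to $X$ lie in $R$. If $v$ and its parent $v'$ are in $R$, then $g(v)\le g(v')$. Hence removing $v'$ also removes $v$, and the first statement is preserved.

The function $g$ vanishes on the parent paths from the net vertices to $X$. Every skeleton vertex is within distance $D$ of a net vertex, so $g\le 2D$ on the skeleton. Thus $A$ contains the skeleton and these parent paths, which together form a connected set containing $X$. For $v\in A$, the function $g$ does not increase along a path attaining $g(v)$, so this path stays in $A$. If it ends in $x\in X$, its weight is $g(v)+s(v)-s(x)\le 3D+D$. This proves the second statement.

The new cone is adjacent to every earlier cone adjacent to $R$. By induction, the cones adjacent to any component of $G[U]$ are therefore pairwise adjacent. Together with the component they form a clique minor, which proves the third statement.
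\end{proof}

The next proof adapts the potential argument of \cite{AGG19}.

\begin{claim}\label{clm:cones}
The endpoints of an edge $uv$ of $G[\Lambda]$ lie in different cones with probability at most $128h\cdot w(uv)/D$.
\end{claim}
\begin{proof}
By symmetry, it suffices to show that $u$ is removed strictly before $v$ with probability at most $64h\cdot w(uv)/D$. We consider only iterations with $u\in R$. In such an iteration, let $a\coloneqq g(u)/D-2$ and $a^+\coloneqq\max\{a,0\}$. These values are determined before $\rho$ is sampled, and $u$ is removed exactly when $\rho\ge a$.

If $v\in U$, then $g(v)\le g(u)+2w(uv)$. So $u$ is removed without $v$ only if $a\le\rho<a+2w(uv)/D$. The density of $\rho$ on this interval is at most $2be^{-ba^+}$, so the event has conditional probability at most $16h\,e^{-ba^+}w(uv)/D$. It remains to prove
\begin{equation}\label{eq:threats}
\E\Bigl[\sum e^{-ba^+}\Bigr]\le4,
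\end{equation}
where the sum runs over the iterations with $u\in R$.

Consider such an iteration $j$ that does not remove $u$, and use the subscript $j$ for its variables. Let $z_j\coloneqq a_j-\rho_j>0$. Take a path attaining $g_j(u)$, and let $P_j$ be its part strictly before the first vertex of $A_j$. Call $j$ \emph{alive} as long as all vertices of $P_j$ are in $U$. If $j$ is alive, then $A_j$ is adjacent to the component of $u$, so at most $h-2$ iterations are alive at any time. Define
\[
\Phi\coloneqq\begin{cases}\sum_{j\text{ alive}}e^{-bz_j}&\text{if }u\in U,\\ 4h&\text{otherwise.}\end{cases}
\]
Initially $\Phi=0$, and always $\Phi\le4h$. Iterations with $u\notin R$ do not change $\Phi$. We bound its expected change in an iteration with $u\in R$, conditioned on the past.

\emph{Losses.} Suppose an alive $j$ dies, because a vertex $y$ of $P_j$ has $g(y)\le(2+\rho)D$. The part of $P_j$ from $u$ to $y$ lies in $R$. Its reduced length is $g_j(u)-g_j(y)$, which is less than $z_jD$ because $y\notin A_j$. Hence $g(u)<z_jD+(2+\rho)D$, that is, $\rho>a-z_j$. We have $\Prob[\rho>r]\le\min\{1,e^{-br}\}$ for all real $r$. The expected loss due to $j$ is thus at most
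\[
e^{-bz_j}\min\{1,e^{-b(a-z_j)}\}\le e^{-ba^+}.
\]
The total expected loss is at most $he^{-ba^+}$. This includes the case that $u$ is removed, in which all alive iterations die.

\emph{Gains.} If $a\ge1/2$, then each $\rho<1/2$ creates a new term $e^{-b(a-\rho)}$. The expected gain is at least
\[
\int_0^{1/2}e^{-b(a-\rho)}\,be^{-b\rho}\,d\rho=2he^{-ba}.
\]
If $a<1/2$, then $u$ is removed with probability at least $e^{-ba^+}-e^{-b}\ge e^{-ba^+}/2$, and this gains $4h$. In both cases the expected gain is at least $2he^{-ba^+}$.

So $\Phi$ increases by at least $he^{-ba^+}$ in expectation. Summing over the at most $n$ iterations and using $\Phi\le4h$ gives \eqref{eq:threats}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
If $v\in A$ is assigned to $x$, then so is every vertex of a shortest $v$--$x$ path in $G[A]$. By Claim~\ref{clm:structure}, this path has weight at most $4D+D$. The clusters therefore have the required form.

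By Claim~\ref{clm:cones}, it remains to consider an edge $uv$ inside a cone $A$. If $u$ can be assigned to $x$, then $x$ comes from a net vertex within distance $6D$ of $u$ in $R$. Each skeleton path is a shortest path in $R$, so it has at most $13$ such net vertices. This leaves at most $13h$ candidates $x$. Fix one, and condition on all other shifts. Each vertex is assigned to $x$ when $\theta_x$ is below a certain threshold, and the thresholds of $u$ and $v$ differ by at most $2w(uv)$. So $x$ receives $u$ but not $v$ with probability at most $2w(uv)/D$. A union bound over the candidates completes the proof.
\end{proof}

\subsection{Combining the Layers}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
Sample $\theta\in[0,1]$ uniformly. For $i\in\mathbb Z$, let $t_i\coloneqq1.01^{i+\theta}$ and $D_i\coloneqq t_i/100$. The layers $\Lambda_i=\{v:t_i\le s(v)<t_i+D_i\}$ partition $V\setminus Z$. Cluster each nonempty layer by Lemma~\ref{lem:layer}, and take as the link of a cluster $C$ the edge from $x_C$ to its parent. Add the vertices of $Z$ as singletons.

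Every link leads to a lower layer or to $Z$, which gives the forest property. A cluster containing $v\in\Lambda_i$ has diameter at most $10D_i\le s(v)/10$.

For the depth property, start at $v\in C\subseteq\Lambda_i$, walk to $x_C$, and cross the link to a vertex $v'$. This has weight at most $5D_i+s(x_C)-s(v')\le6D_i+s(v)-s(v')$. Repeating until we reach $Z$ gives
\[
\dist_{G'}(v,Z)\le s(v)+6\sum_{j\le i}D_j=s(v)+6.06\,t_i\le8s(v).
\]

For the separation property, take an edge $uv$ with $s(u)\le s(v)$. If $w(uv)\ge s(v)/2$, then $s(u)+s(v)\le4w(uv)$ and we are done. Otherwise $s(u)>s(v)/2$. The endpoints lie in different layers with probability at most $\log_{1.01}(s(v)/s(u))=O(w(uv)/s(u))$. If both lie in $\Lambda_i$, then $D_i\ge s(u)/101$, and the edge is cut with probability $O(h)\cdot w(uv)/s(u)$.
\end{proof}

\section{Volume Reducing Hierarchies}\label{sec:hierarchy}

We now fix demands $c$ and build the backbone. The following definition describes the edges that we allow ourselves to delete.

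\begin{definition}[Broken Edges]
Let $J$ be a spanning subgraph of $G$ and let $Y\subseteq V$. An edge of $G-Y$ is \emph{broken by $Y$} if its endpoints lie in different components of $J-Y$. We write $G_Y$ for the spanning subgraph of $G$ obtained by deleting all broken edges.
\end{definition}

Edges of $J$ and edges incident to $Y$ are never broken. Given budgets $\lambda:E\to\mathbb R_{\ge0}$, we write $\cost(F)\coloneqq\sum_{e\in F}c(e)\lambda(e)$.

\begin{lemma}[Backbone]\label{lem:backbone}
There is $\beta=O(h)$ with $\beta\ge1$ such that for every integer $N\ge2$, one can compute in expected polynomial time a connected spanning subgraph $J$ with at most $n-1+\kappa N$ edges, budgets $\lambda\ge w$, and a set $E_{\mathrm{top}}\subseteq E$ with the following properties.
\begin{enumerate}
\item $\cost(E_{\mathrm{top}})\le\beta\vol(G)$.
\item For every $Y\subseteq V$, the edges outside $E_{\mathrm{top}}$ that are broken by $Y$ have total cost at most $2\beta|Y|\vol(G)/N$.
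\item For every $Y\subseteq V$, each endpoint $u$ of an edge $e$ broken by $Y$ has $\dist_{G_Y}(u,Y)\le19\lambda(e)$.
\end{enumerate}
\end{lemma}

We first choose roots that force all clusters to have small volume.

\begin{claim}\label{clm:net}
For every integer $N\ge2$ there is $Z\subseteq V$ with $1\le|Z|<N$ such that every ball with center $v$ and radius less than $\dist_G(v,Z)/2$ has volume at most $\vol(G)/N$.
\end{claim}
\begin{proof}
If $\vol(G)=0$, take any single vertex. Otherwise, let $r(v)$ be the least radius at which the closed ball around $v$ has volume greater than $\vol(G)/N$. Go through these balls in order of increasing radius, and select each one that is disjoint from those already selected. Fewer than $N$ balls are selected. Let $Z$ be the set of their centers. The ball of any $v$ meets a selected ball of radius at most $r(v)$, so $\dist_G(v,Z)\le2r(v)$.
\end{proof}

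Combining these roots with a rooted LDD gives one level of the hierarchy.

\begin{claim}[Splitting]\label{clm:split}
Let $K\subseteq V$ be connected with $|K|\ge2$, and let $N\ge2$. In expected polynomial time, one can partition $K$ into at least two connected \emph{children} and select a set of \emph{connectors} among the edges between different children, so that the following hold. Here $G^K$ is the graph on $K$ formed by the connectors and all edges inside children.
\begin{enumerate}
\item Every child $C$ has $\vol(C)\le\vol(K)/N$ and $\diam(G[C])\le\diam(G[K])/10$.
\item After contracting the children, the connectors form a spanning tree plus at most $\kappa N$ edges. If $N=2$, they form a tree, and $\diam(G^K)\le16\diam(G[K])$.
\item Every edge $e$ between different children has a budget $\lambda(e)\ge w(e)$ and a path $P_e$ in $G^K$ between its endpoints, such that $w(P_e)\le\lambda(e)$ and every child $C$ meeting $P_e$ has $\diam(G[C])\le\lambda(e)$. These edges have total cost at most $\beta\vol(K)$, where $\beta=O(h)$.
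\end{enumerate}
\end{claim}
\begin{proof}
We work in $G[K]$. Take $Z$ from Claim~\ref{clm:net}, let $s$ be the distance to $Z$, and put
\[
\lambda(uv)\coloneqq16(s(u)+s(v))+2w(uv).
\]
Sample a $Z$-rooted LDD $\cC$ by Lemma~\ref{lem:rooted}. By the separation property, $\E[\cost(\delta(\cC))]\le\beta\vol(K)/2$ for a suitable $\beta=O(h)$ with $\beta\ge1$. Resample until $\cost(\delta(\cC))\le\beta\vol(K)$, which takes at most two trials in expectation. Apply Lemma~\ref{lem:reconnect} to the graph $G'$ of Definition~\ref{def:rooted}, the set $Z$ and $F=\delta(\cC)$. The children are the clusters, and the connectors are the links together with $F_0$. There are at least two children because the vertices of $Z$ are singletons.

The first statement follows from the diameter property, Claim~\ref{clm:net} and $s\le\diam(G[K])$.

By the depth property and Lemma~\ref{lem:reconnect}, every $e=uv\in\delta(\cC)$ has a path $P_e$ in $G^K$ of weight at most $\lambda(e)$. A child containing a vertex $y$ of $P_e$ has diameter at most $s(y)/10\le(s(u)+\lambda(e))/10\le\lambda(e)$. This proves the third statement, and shows that $G^K$ is connected.

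The links form a forest on the children and $|F_0|\le\kappa N$. If $N=2$, then $Z$ is a single vertex and $F_0=\emptyset$, and the depth property bounds $\diam(G^K)$. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backbone}]
Split $V$ with parameter $N$. Then recursively split every child that is not a singleton, each time with parameter $2$. We call all resulting sets other than $V$ \emph{proper clusters}. Let $J$ consist of all connectors. By induction from the singletons upwards, $J[K]$ is a spanning tree of $K$ for every proper cluster $K$. Hence $J$ is connected and has at most $n-1+\kappa N$ edges.

The \emph{home} of an edge is the smallest set in the hierarchy that contains both endpoints. The edge joins two different children of its home, and it receives $\lambda(e)$ and $P_e$ from that split. Let $E_{\mathrm{top}}$ be the set of edges with home $V$. The first property is then part of Claim~\ref{clm:split}.

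Fix $Y$, and call a proper cluster \emph{hit} if it meets $Y$. If $K$ is not hit, then $J[K]$ is a connected subgraph of $J-Y$. Therefore
\begin{equation}\label{eq:intact}
G[K]\subseteq G_Y\qquad\text{for every proper cluster $K$ that is not hit.}
\end{equation}
In particular, the home of a broken edge outside $E_{\mathrm{top}}$ is hit. The proper clusters containing a given $y\in Y$ form a chain with volumes at most $\vol(G)/N$, $\vol(G)/(2N)$, $\vol(G)/(4N)$, and so on. The edges with homes in this chain cost at most $2\beta\vol(G)/N$. Summing over $y\in Y$ gives the second property.

For the third property, we first show by induction on $|K|$ that
\begin{equation}\label{eq:walk}
\dist_{G_Y}(v,Y)\le18\diam(G[K])\qquad\text{whenever $K$ is hit and $v\in K$.}
\end{equation}
This is clear for singletons. Otherwise, follow a shortest path in $G^K$ from $v$ to $Y\cap K$, and stop at the first vertex that lies in a hit child $C$. Up to that point, the path uses only connectors and edges inside children that are not hit. By \eqref{eq:intact}, it lies in $G_Y$. Applying the induction hypothesis to $C$ gives
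\[
\dist_{G_Y}(v,Y)\le16\diam(G[K])+18\diam(G[C])\le17.8\diam(G[K]).
\]

Now let $e=uv$ be broken. Some child of its home that meets $P_e$ is hit. Otherwise, the connectors on $P_e$ and the trees $J[C]$ of the children met by $P_e$ would join $u$ to $v$ in $J-Y$. Follow $P_e$ from $u$ to the first vertex in a hit child $C$. As before, this part of $P_e$ lies in $G_Y$. By \eqref{eq:walk} and Claim~\ref{clm:split},
\[
\dist_{G_Y}(u,Y)\le w(P_e)+18\diam(G[C])\le19\lambda(e).\qedhere
\]
\end{proof}

\section{Separators From Volume Reducing Hierarchies}\label{sec:separator}

This section carries out one step of the recursion.

\begin{lemma}[Separating by Deletions]\label{lem:separator}
Let $c$ be demands on $G$, let $\mu$ be a probability measure on $V$, and let $\xi\in(0,1]$. In expected polynomial time, one can compute a connected spanning subgraph $H\subseteq G$ and a set $S$ of $O(h^6\log h/\xi)$ vertices such that every component of $H-S$ has measure at most $2/3$, and
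\[
\sum_{uv\in E\setminus E(H)}c(uv)\dist_H(u,v)\le\xi\vol(G).
\]
\end{lemma}

We begin by finding a separator that deletes no edge of the backbone.

\begin{claim}\label{clm:protected}
Let $J$ be a connected spanning subgraph of $G$ with at most $n-1+M$ edges, for an integer $M\ge1$. Let $\mu$ be a probability measure on $V$, and let $\nu$ be a measure on $V$ of total at most $1$. One can compute disjoint sets $Y,B\subseteq V$ with
\[
|Y|\le8h^{3/2}\sqrt M\qquad\text{and}\qquad\nu(B)\le4h^{3/2}/\sqrt M
\]
that have the following property. Let $G^*$ be obtained from $G-Y$ by deleting all edges that have an endpoint in $B$ and are not in $J$. Then every component of $G^*$ has $\mu$-measure at most $1/2+\mu(B)$.
\end{claim}
\begin{proof}
Take a rooted spanning tree $T$ of $J$. Mark its root and the endpoints of the at most $M$ other edges of $J$. Next, repeatedly mark a deepest vertex whose remaining subtree has $\nu$-measure greater than $1/M$, and set that subtree aside. This happens fewer than $M$ times. Finally, close the marked set under lowest common ancestors, which at most doubles it. The resulting set $Q$ has at most $6M$ vertices.

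Call the components of $J-Q=T-Q$ \emph{blobs}. Each blob has $\nu$-measure at most $1/M$. In $J$, it has one marked neighbor above it and at most one below it, since the lowest common ancestor of two marked neighbors below it would lie in the blob. Call a blob \emph{pendant} if it has one marked neighbor in $J$, and \emph{internal} if it has two. An internal blob is determined by its lower neighbor, so there are at most $6M$ of them.

Contract every blob in $G$. The resulting graph is connected and $K_h$-minor-free, and it inherits the measure $\mu$. Give price $1/M$ to every marked vertex and every internal blob, and give every pendant blob its $\nu$-measure as its price. The total price is at most $13$. Lemma~\ref{lem:ast} with $\tau=1/M$ selects marked vertices and blobs of total price at most $4h^{3/2}/\sqrt M$.

Let $B$ be the union of the selected blobs. Let $Y$ consist of the selected marked vertices and the two $J$-neighbors of every selected internal blob. The bounds on $|Y|$ and $\nu(B)$ follow from the prices, and every component of $G-Y-B$ has $\mu$-measure at most $1/2$. In $G^*$, a selected internal blob has no outside neighbor, and a selected pendant blob has at most one, which is marked. So each component of $G^*$ consists of vertices of $B$ and at most one component of $G-Y-B$.
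\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separator}]
Let $N\coloneqq\lceil(2500\beta)^2h^3\kappa/\xi^2\rceil$ and $M\coloneqq\kappa N$. Take $J$, $\lambda$ and $E_{\mathrm{top}}$ from Lemma~\ref{lem:backbone}. Define
\[
\nu'(v)\coloneqq\frac{\cost(\{e\in E_{\mathrm{top}}:v\in e\})}{2\beta\vol(G)},
\]
or $\nu'\coloneqq0$ if $\vol(G)=0$. The total of $\nu'$ is at most $1$. Apply Claim~\ref{clm:protected} with $\nu\coloneqq(\mu+\nu')/2$. Both $\mu(B)$ and $\nu'(B)$ are at most $8h^{3/2}/\sqrt M\le1/6$. In particular, every component of $G^*$ has $\mu$-measure at most $2/3$.

Let $F$ be the set of edges of $G-Y$ that join different components of $G^*$. Every edge of $F$ has an endpoint in $B$. It is also broken by $Y$, because $J-Y\subseteq G^*$. We bound its edges in $E_{\mathrm{top}}$ using $\nu'(B)$, and the others using the second property of Lemma~\ref{lem:backbone}:
\[
\cost(F)\le2\beta\,\nu'(B)\vol(G)+\frac{2\beta|Y|}{N}\vol(G)\le32\beta h^{3/2}\sqrt{\kappa/N}\,\vol(G)\le\frac{\xi}{78}\vol(G).
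\]

Since $G_Y\subseteq G-F$, the third property of Lemma~\ref{lem:backbone} shows that both endpoints of each $e\in F$ are within distance $19\lambda(e)$ of $Y$ in $G-F$. Apply Lemma~\ref{lem:reconnect} to $G-F$, the set $Y$ and the edges $F$, and let $H\coloneqq(G-F)+F_0$. Every $e=uv\in F$ satisfies
\[
\dist_H(u,v)\le2\bigl(38\lambda(e)+w(e)\bigr)\le78\lambda(e).
\]
Hence $H$ is connected and satisfies the claimed inequality.

Let $S$ consist of $Y$ and the endpoints of $F_0$. Every component of $H-S$ is contained in the vertex set of a component of $G^*$, so it has measure at most $2/3$. Finally,
\[
|S|\le(1+2\kappa)|Y|=O\bigl(\kappa^{3/2}h^{3/2}\sqrt N\bigr)=O(\kappa^2\beta h^3/\xi)=O(h^6\log h/\xi).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}

Both upper bounds follow from a statement about fixed demands.

\begin{lemma}\label{lem:weighted}
For all demands $c$ and every $\eta\in(0,1]$, one can compute in expected polynomial time a connected spanning subgraph $H\subseteq G$, with a tree decomposition of width $O(h^6\log h\cdot\eta^{-1}\log n)$, such that
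\[
\sum_{uv\in E}c(uv)\dist_H(u,v)\le(1+\eta)\vol(G).
\]
\end{lemma}
\begin{proof}
Let $d\coloneqq2(\lfloor\log_{3/2}n\rfloor+1)$ and $\xi\coloneqq\eta/(2d)$, and let $q$ be the bound on $|S|$ in Lemma~\ref{lem:separator}. We use the standard recursion that alternately balances interior and boundary vertices (compare \cite{CCC25}).

A \emph{piece} is a connected subgraph $P$ with demands and a \emph{boundary} $\partial P\subseteq V(P)$. Its other vertices are \emph{interior}. At depth $0$, the only piece is $G$, with empty boundary. A piece without interior vertices keeps all of its edges and forms the single bag $\partial P$. Any other piece is processed as follows.
\begin{enumerate}
\item Let $\mu$ be uniform on the interior vertices if the depth is even, and uniform on $\partial P$ if it is odd. Apply Lemma~\ref{lem:separator} to $P$ to obtain a subgraph $P'$ and a set $S$.
\item Delete the edges of $P$ that are not in $P'$. Add the demand of each deleted edge to every edge on a shortest path in $P'$ between its endpoints.
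\item Create the bag $\partial P\cup S$, and permanently keep the edges of $P'$ inside $S$.
\item For each component $C$ of $P'-S$, create a child piece from the edges of $P'$ that have an endpoint in $C$. Its boundary consists of $\partial P\cap C$ and the neighbors of $C$ in $P'$.
\end{enumerate}
The balance condition forces $S\ne\emptyset$, and $P'$ is connected. So every child has an edge and a nonempty boundary, and $\mu$ is well defined. The pieces at a given depth are edge-disjoint, so there are at most $m$ of them. The number of interior vertices never grows, and it is multiplied by at most $2/3$ at each even depth. Hence processing takes place on at most $d$ levels. Let $H$ consist of all edges that are never deleted.

\emph{Width.} Boundaries have size at most $5q$ at even depth and at most $6q$ at odd depth, because $5q+q=6q$ and $\frac23\cdot6q+q=5q$. All bags therefore have size at most $7q$. A child meets the bag of its parent exactly in its own boundary, which is contained in its own bag. Two siblings share only vertices of that parent bag. Every vertex and edge of $H$ lies in a bag. Thus the bags, arranged along the recursion, form a tree decomposition of $H$.

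\emph{Stretch.} Associate with each edge of $G$ a walk between its endpoints, initially the edge itself. Whenever an edge is deleted, replace each of its occurrences in these walks by the path from the second step. Then the sum of the weights of the walks, each multiplied by its original demand, always equals the volume of the current graph under the current demands. By Lemma~\ref{lem:separator} and edge-disjointness, each level multiplies this volume by at most $1+\xi$. At the end, all walks lie in $H$, and the volume is at most $(1+\xi)^d\vol(G)\le(1+\eta)\vol(G)$.
\end{proof}

\mainthm*
\begin{proof}
Let $\eta$ be a sufficiently small constant multiple of $\eps$. Given a positive probability vector $p$ on $E$, apply Lemma~\ref{lem:weighted} with demands $c(e)\coloneqq p(e)/w(e)$, for which $\vol(G)=1$. The vector $x(uv)\coloneqq\dist_H(u,v)/w(uv)$ satisfies $\langle p,x\rangle\le1+\eta$. Lemma~\ref{lem:mwu} yields a polynomially long list of subgraphs, and a uniformly random member $H$ of this list has $\E[\dist_H(u,v)]\le(1+\eps)w(uv)$ for every edge $uv$. Summing along a shortest path of $G$ extends the bound to all pairs.
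\end{proof}

\capthm*
\begin{proof}
We follow \cite{Rac08,AF09}. Given a positive probability vector $p$, apply Lemma~\ref{lem:weighted} with weights $w(e)\coloneqq p(e)/c(e)$, demands $c$, and $\eta$ as above. Route $c(uv)$ units along a shortest $u$--$v$ path of $H$ for every edge $uv$ of $G$, and let $c_H(e)$ be the resulting load on $e$. Replacing edges by these paths turns any feasible multicommodity flow in $(G,c)$ into one in $(H,c_H)$. The vector $x(e)\coloneqq c_H(e)/c(e)$ satisfies
\[
\langle p,x\rangle=\sum_ew(e)c_H(e)=\sum_{uv\in E}c(uv)\dist_H(u,v)\le1+\eta.
\]
Lemma~\ref{lem:mwu} completes the proof.
\end{proof}

\lowerthm*
\begin{proof}
We may assume that $n$ is large. Suppose every host has a tree decomposition with bags of size at most $k$. If $k>n^{0.4}$ we are done, so assume $k\le n^{0.4}$. Fix a host $H$ and an integer $t$ with $2\le t\le\sqrt n/(8k)$, and put $L\coloneqq8kt$.

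Consider an $L\times L$ subgrid $Q$. Choose a bag $S$ such that each component of $H-S$ contains at most half of the vertices of $Q$. Call an edge of $Q$ \emph{split} if its endpoints do not lie in a common component of $H-S$. If some column has no split edge, then all rows without split edges lie in one component, so at least $L/2$ rows have a split edge. Otherwise, every column has one. By symmetry, assume that at least $L/2$ rows have a split edge.

If a split edge $uv$ has $\dist_H(u,v)<t$, then $u$ is at distance less than $t$ in $H$ from some $z\in S$. Since $\dist_H\ge\dist_G$, the grid vertices this close to a fixed $z$ are at grid distance less than $2t$ from each other. They lie in at most $2t$ rows. So at least $L/2-2tk=L/4$ edges $uv$ of $Q$ have $\dist_H(u,v)\ge t$.

The grid has fewer than $2n$ edges and contains at least $n/(4L^2)$ disjoint $L\times L$ subgrids. The fraction of its edges with $\dist_H(u,v)\ge t$ is therefore at least $1/(32L)=1/(256kt)$. All edges have $\dist_H(u,v)\ge1$, so the average of $\dist_H(u,v)$ over the edges is at least
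\[
1+\sum_{t=2}^{\lfloor\sqrt n/(8k)\rfloor}\frac1{256kt}=1+\Omega\Bigl(\frac{\log n}{k}\Bigr).
\]
This holds for every host. Taking expectations gives $\eps=\Omega(k^{-1}\log n)$.
\end{proof}

\appendix

\section{Deferred Proofs}\label{sec:deferred}

\astlemma*
\begin{proof}
We follow \cite{AST90}. Call the graph $G$, write $\pi(v)$ for the price of $v$, and let $L\coloneqq\sqrt{h\tau W}\ge\tau$.

Let $R$ be a connected vertex set with nonempty subsets $A_1,\dots,A_k$, where $k\le h$. We first show that there is $X\subseteq R$ of price at most $L$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is nonempty and connected, and meets every $A_i$;
\item[(b)] no component of $G[R\setminus X]$ meets every $A_i$.
\end{enumerate}
For $k=0$, a single vertex satisfies (a). Otherwise, take $k$ disjoint copies of $G[R]$. For each $i<k$ and $v\in A_{i+1}$, join the $i$th and $(i+1)$st copies of $v$ by an edge. The \emph{sources} are the vertices of $A_1$ in the first copy, and the \emph{sinks} are the vertices of $A_k$ in the last copy. Let $f(v)$ be the least price of a path from a source to $v$, counting both ends.

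If some sink has $f\le L$, the corresponding path projects to a set satisfying (a). Otherwise, for each $t\in(0,L)$, the set $\{v:f(v)-\pi(v)\le t<f(v)\}$ meets every source--sink path, namely in the first vertex with $f>t$. Its average price over $t$ is at most $k\sum_{v\in R}\pi(v)^2/L\le h\tau W/L=L$. For a suitable $t$, its projection satisfies (b).

Call a set \emph{heavy} if its measure exceeds $1/2$, and write $\Gamma(R)$ for the set of neighbors of $R$ outside $R$. We maintain a heavy connected set $R$ and disjoint connected sets $C_1,\dots,C_k$ outside $R$. The sets $C_i$ are pairwise adjacent, they cover $\Gamma(R)$, and each $C_i\cap\Gamma(R)$ has price at most $L$. Initially $R=V$ and $k=0$.

In each step, we first discard the sets $C_i$ that are not adjacent to $R$. The remaining ones form a clique minor together with $R$, so $k\le h-2$. Let $A_i$ be the set of neighbors of $C_i$ in $R$, and find $X$ as above. If $G[R\setminus X]$ has no heavy component, we output $\Gamma(R)\cup X$. Its price is at most $hL$. Every component left by its removal lies in $R\setminus X$ or is disjoint from $R$, so none is heavy.

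Otherwise, let $R'$ be the heavy component of $G[R\setminus X]$. In case (a), add $X$ as a new set $C_{k+1}$ and replace $R$ by $R'$.

In case (b), $R'$ misses some $A_i$. Let $C_i'$ be the component of $G[C_i\cup(R\setminus R')]$ that contains $C_i$. It also contains $A_i$. Replace $C_i$ by $C_i'$ and $R$ by $R''\coloneqq R\setminus C_i'$. The set $R''$ consists of $R'$ and some components of $G[R\setminus R']$, each adjacent to $R'$, so it is heavy and connected. A vertex of $C_i'$ with a neighbor in $R''$ has that neighbor in $R'$. Such a vertex is not in $C_i$, because $R'$ misses $A_i$, so it is in $X$. Hence $C_i'\cap\Gamma(R'')$ has price at most $L$.

In both cases the invariant is preserved and $R$ becomes strictly smaller, so the process ends within $|V|$ steps.
\end{proof}

\mwulemma*
\begin{proof}
Let $B\coloneqq2m/\eta$, and start with weights $\omega(e)=1$. In each round, let $\bar\omega$ be $\omega$ normalized to sum to $1$, and query the vector $p(e)\coloneqq(1-\eta)\bar\omega(e)+\eta/m$. The answer satisfies $x(e)\le B$ for all $e$, and $\langle\bar\omega,x\rangle\le(1+\eta)/(1-\eta)\le1+3\eta$. Multiply each $\omega(e)$ by $1+\eta x(e)/B$, which is at least $(1+\eta)^{x(e)/B}$.

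Let $\bar x$ be the average answer after $t$ rounds. Comparing one weight with the total weight gives
\[
(1+\eta)^{t\bar x(e)/B}\le\omega(e)\le m\exp\bigl(t\eta(1+3\eta)/B\bigr).
\]
For $t\coloneqq\lceil B\ln(2m)/\eta^2\rceil$, this yields $\bar x(e)\le\eta(1+4\eta)/\ln(1+\eta)=1+O(\eta)$.
\end{proof}

\end{document}
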